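\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[equation]{Observation}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Al}{\mathrm{A}}
\newcommand{\Cy}{\mathrm{C}}
\newcommand{\Ma}{\mathrm{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MT}{MT}
\newcommand{\phase}[1]{\[\textbf{#1}\]}

\title[Minimally transitive groups]{On the largest order of a minimally transitive permutation group}
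\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation group is minimally transitive if it is transitive and none of its proper subgroups is. The largest order of such a group is known to grow exponentially with the degree. We determine the rate of growth. Every minimally transitive group of degree $n$ has order at most $c^n$, where $c=(6\cdot 720^{1/9})^{1/3}=2.3185\ldots$, and there are minimally transitive groups of degree at most $n$ and order $c^{n-o(n)}$. The examples are built from iterated wreath products of the Mathieu group $\Ma_{10}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups and graphs are finite and logarithms are to base $2$. We write $G'$ for the derived subgroup and $\Phi(G)$ for the Frattini subgroup of a group $G$. If $G$ acts on $\Omega$ and $B\subseteq\Omega$, then $G_B$ is the setwise stabiliser of $B$, and $H^B$ is the group induced on $B$ by a subgroup $H\leq G_B$. A wreath product $X\wr D$ is always taken in its imprimitive action, with $D$ permuting the blocks.

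Dixon \cite{Dixon} proved that a soluble permutation group of degree $n$ has order at most $24^{(n-1)/3}$, a bound attained by the iterated wreath products of $\Sy_4$. We are concerned with the corresponding problem for the following class of groups.

\begin{defn}
A transitive permutation group is \emph{minimally transitive} if all of its proper subgroups are intransitive. We denote by $\MT(n)$ the largest order of a minimally transitive group of degree at most $n$.
\end{defn}

Every transitive group contains a minimally transitive one, so $\MT(n)$ measures how much can be saved, in the worst case, by passing to a transitive subgroup. This matters in the study of vertex-transitive graphs. For instance, Sabidussi \cite{Sabidussi} showed that if a graph $\Gamma$ on $n$ vertices has a vertex-transitive group of automorphisms of order $sn$, then the lexicographic product $\Gamma[\overline{K_s}]$ is a Cayley graph. Minimally transitive groups have also been proposed as a tool for counting vertex-transitive digraphs \cite[Section 8.4]{MorrisSpiga}. For results on their structure and generation, see \cite{DallaVoltaSiemons,Tracey}.

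The problem of estimating their orders goes back at least to Babai and S\'os \cite{BabaiSos}. Pyber \cite{Pyber} gave an exponential upper bound. Recently, Xia and Zheng \cite[Theorem 1.5]{XiaZheng} constructed examples of exponential order whose degrees are the powers of any fixed prime. It follows that $\MT(n)=2^{\Theta(n)}$. (An unpublished manuscript on the size and number of these groups is cited in \cite{SuXia}; we have not seen it.) To our knowledge, the base of the exponential has not been determined. Our main result determines it.

\begin{thm}\label{Main}
Let $c=(6\cdot 720^{1/9})^{1/3}=2.3185\ldots$. Every minimally transitive permutation group of degree $n$ has order at most $c^n$. Moreover,
\[\lim_{n\to\infty}\MT(n)^{1/n}=c.\]
\end{thm}

The numbers $6$ and $720$ are the orders of $\Sy_3$ and of the sharply $3$-transitive group $\Ma_{10}$ of degree $10$.

\begin{obs}
We make three comments on Theorem~\ref{Main}.
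\begin{enumerate}
\item Every transitive group of degree $n$ has a transitive subgroup of order at most $c^n$, and no smaller constant has this property. In particular, for every vertex-transitive graph $\Gamma$ on $n$ vertices, some $\Gamma[\overline{K_s}]$ is a Cayley graph on at most $c^n$ vertices. We do not claim that $c$ is optimal for graphs.
\item A minimally transitive group of degree $n=p^a$, with $p$ prime, is a $p$-group, and so has order at most $2^{n-1}$. Hence examples of prime power degree, such as those in \cite{XiaZheng}, fall short of $\MT(n)$ by an exponential factor.
\item Minimally transitive groups of prime degree are cyclic, so the words ``at most'' in the definition of $\MT(n)$ are needed for the limit to exist.
\end{enumerate}
\end{obs}

We construct the examples in Section~\ref{Families} and prove Theorem~\ref{Main} in Section~\ref{Proof}. The upper bound depends on the Classification of Finite Simple Groups, through Mar\'oti's bound on the orders of primitive groups \cite{Maroti} and the list of primitive groups of small degree.

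\section{Some families of minimally transitive groups}\label{Families}

We start with a variant of a well-known lemma of Ribet \cite{Ribet} on subdirect products.

\begin{lem}\label{Subdirect}
Let $X$ be a group such that
\begin{equation}\label{Good}
X\text{ has no nontrivial perfect quotient, and }[X',X]=X'.
\end{equation}
Let $H\leq X^m$ project onto each factor. If the projection of $H$ to any two distinct coordinates maps onto $(X/X')^2$, then $(X')^m\leq H$.
\end{lem}

\begin{proof}
We may assume that $m\geq2$. By Goursat's lemma, the projection of $H$ to two coordinates is a fibre product over a quotient of $X$. As it maps onto $(X/X')^2$, this quotient is perfect, and hence trivial. So the projection is $X^2$.

For $i\geq 2$, the subgroup $H_i$ of elements of $H$ that are trivial in coordinate $i$ therefore projects onto $X$ in coordinate $1$. The iterated commutator $[H_2,\ldots,H_m]$ is trivial in all coordinates but the first. There it is a term of the lower central series of $X$, and so contains $X'$. The same argument applies to every coordinate.
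\end{proof}

Let $D_0$ be the trivial group of degree $1$ and let $D_{j+1}\coloneqq\Ma_{10}\wr D_j$. Then $D_j$ has degree $10^j$ and order $720^{(10^j-1)/9}$.

\begin{lem}\label{Odd}
The permutation module of $D_j$ over $\FF_2$ is generated by any vector of odd weight.
\end{lem}

\begin{proof}
This is clear for $j=0$. Assume it holds for $D_j$, and let $V$ be the $D_{j+1}$-module generated by a vector $v$ of odd weight. Choose a block $B$ of size $10$ on which $v$ has odd weight, and $\alpha\in B$ with $v(\alpha)=1$. The copy of $\Ma_{10}$ supported on $B$ has a subgroup of order $9$ that fixes $\alpha$ and is regular on $B\setminus\{\alpha\}$. The sum $w$ of the images of $v$ under the nine elements of this subgroup is $1$ at $\alpha$ and $0$ elsewhere on $B$.

Adding to $w$ its images under this copy of $\Ma_{10}$, we find that $V$ contains the characteristic vector of $\{\alpha,\beta\}$ for each $\beta\in B\setminus\{\alpha\}$. Hence $V$ contains all vectors that have even weight on every block. The quotient by these vectors is the permutation module of $D_j$, and the image of $v$ has odd weight. The result follows by induction.
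\end{proof}

We say that a transitive group $L$ is \emph{tight} if it has no proper transitive subgroup $H$ with $HL'=L$.

\begin{lem}\label{Tight}
Let $X\in\{\Sy_3,\Ma_{10}\}$, let $j\geq0$ and let $L=X\wr D_j$. Then
\begin{enumerate}
\item $L'$ is transitive and $L/L'\cong\Cy_2^{j+1}$;
\item $L$ satisfies \eqref{Good};
\item $L$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $j=0$. Since $\Sy_3'=\Cy_3$ and $\Ma_{10}'=\Al_6$, the only point to check is that $\Ma_{10}$ is tight. Its maximal subgroups are $\Al_6$, groups of orders $72$ and $16$, and Frobenius groups of order $20$ \cite{Atlas}. In a transitive action of the last of these on $10$ points, an element of order $4$ has cycle type $(4,4,2)$, which is odd. As $\Ma_{10}\leq\Ma_{11}$ consists of even permutations, $\Al_6$ is the only transitive maximal subgroup.

Now let $j\geq1$ and write $D=D_j$, $m=10^j$ and $E=X^m$, so that $L=E\rtimes D$. By induction, the lemma applies to $D=\Ma_{10}\wr D_{j-1}$. Let $E_0$ be the subgroup of index $2$ in $E$ consisting of the elements with an even number of coordinates outside $X'$. As $D'$ is transitive, the $m$ commuting copies of $X$ have the same image in $E/[E,D']$. This quotient is thus an abelian quotient of $X$, and $[E,D']=E_0$. It follows that $L'=E_0D'=[L',L]$, which gives (1). A perfect quotient of $L$ is covered by $E$, since $D$ satisfies \eqref{Good}, and is then trivial, since $X$ does. This gives (2).

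Let $H\leq L$ be transitive with $HL'=L$. As $D$ is tight, $H$ projects onto $D$. Let $Y$ be the image of $H$ in $L/(X')^m=\FF_2^m\rtimes D$. If every vector in $Y\cap\FF_2^m$ had even weight, then the homomorphism $Y\to L/L'$ would factor through $D/D'$, and could not be onto. By Lemma~\ref{Odd}, we conclude that $\FF_2^m\leq Y$. In other words, $H_0\coloneqq H\cap E$ maps onto $(X/X')^m$.

The stabiliser in $H$ of a block induces on it a transitive subgroup of $X$ that is not contained in $X'$. It therefore induces $X$. Its normal subgroup $H_0$ induces a normal supplement to $X'$, which is again $X$ by \eqref{Good}. Lemma~\ref{Subdirect} now gives $(X')^m\leq H_0$, and so $H=L$.
\end{proof}

To obtain a minimally transitive group from a tight group $L$, we let $L'$ act independently on many blocks, and place the quotients $L/L'$ inside the Frattini subgroup of a $2$-group.

\begin{lem}\label{Examples}
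For all $j\geq0$ and $s\geq 2j+2$, there is a minimally transitive group $G$ of degree $n=3\cdot10^j\cdot2^s$ with
\[\log|G|\geq \Bigl(\log c-\frac{j+3}{3\cdot 10^j}\Bigr)n.\]
\end{lem}

\begin{proof}
Let $L=\Sy_3\wr D_j$, let $a_1,\ldots,a_{j+1}$ be a basis of $A\coloneqq L/L'$, and let $x_1,\ldots,x_s$ be a basis of $R\coloneqq\FF_2^s$, which acts regularly on itself. For $i\leq 2j+2$, let $f_i\in A^R$ take the value $a_{\lceil i/2\rceil}$ at $0$ and vanish elsewhere. For $i>2j+2$, let $f_i=0$. Define
\[P\coloneqq\langle (f_1,x_1),\ldots,(f_s,x_s)\rangle\leq A\wr R,\qquad P_0\coloneqq P\cap A^R.\]
Since $P$ is a $2$-group with $s$ generators and $P/P_0\cong\FF_2^s$, we have $P_0=\Phi(P)$.

Let $y,z\in R$ be distinct and let $1\leq u\leq j+1$. Choose $i\in\{2u-1,2u\}$ with $y+x_i\neq z$. Some $P$-conjugate of $(f_i,x_i)^2$ takes the value $a_u$ at $y$ and at $y+x_i$, and vanishes elsewhere, in particular at $z$. It follows that $P_0$ projects onto $A^2$ in any two distinct coordinates.

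Let $G$ be the full preimage of $P$ in $L\wr R$. It is transitive because $L'$ is. Let $H\leq G$ be transitive. Then $H$ maps onto $R$, and hence onto $P$, so $H_0\coloneqq H\cap L^R$ maps onto $P_0$. As $R$ is regular, $H_0$ is the stabiliser in $H$ of each block, and is transitive on it. Since $L$ is tight, $H_0$ projects onto each factor $L$. By Lemma~\ref{Subdirect}, we have $(L')^R\leq H$, whence $H=G$.

Finally, $|L|=c^{3\cdot10^j}/720^{1/9}$ and $|L:L'|=2^{j+1}$. The bound follows from $|G|\geq|L'|^{2^s}$ and $720^{1/9}<4$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

We use the notation
\begin{align*}
\gamma&\coloneqq\tfrac19\log720=1.0546\ldots, & \lambda&\coloneqq\log c=\tfrac13(1+\gamma+\log3)=1.2132\ldots,\\
\eta&\coloneqq4\gamma-2-\log3=0.6336\ldots, & \theta(k)&\coloneqq\eta k-\gamma.
\end{align*}
Note that $0<\theta(k)<\gamma(k-1)<\lambda(k-1)$ for $k\geq2$.

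A direct induction on the order fails when the blocks have size $3$, because $6>c^2$. We therefore bound the order together with two further parameters, which measure how far a group can be enlarged by Frattini extensions. The argument is divided into seven phases.

\phase{Phase I: The parameters $\sigma$ and $\tau$}

Let $G$ be a transitive group on a set $\Omega$ of size $n$, and let $\rho(G)\coloneqq\log|G|$.

Let $\sigma(G)$ be the largest dimension of $\Phi(Y)\cap\FF_2^\Omega$, where $Y$ ranges over the subgroups of $\Cy_2\wr G=\FF_2^\Omega\rtimes G$ that project onto $G$.

Let $\tau(G)$ be the largest dimension of $Y\cap\Sy_3^\Omega$, where $Y$ ranges over the subgroups of $\Sy_3\wr G=\FF_3^\Omega\rtimes(\Cy_2\wr G)$ that project onto $G$ and satisfy
\[Y\cap\Sy_3^\Omega\leq\Phi(Y)\cap\FF_3^\Omega.\]
The image of such a $Y$ in $\Cy_2\wr G$ is isomorphic to $G$. It makes $U=\FF_3^\Omega$ a $G$-module, on which $G$ acts by signed permutation matrices, and $Y\leq U\rtimes G$.

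We will prove by induction on $n$ that every minimally transitive group $G$ of degree $n$ satisfies
\begin{align}
\rho(G)&\leq\lambda n,\label{I}\\
\rho(G)+\sigma(G)&\leq(1+\gamma)n,\label{II}\\
\rho(G)+\sigma(G)+\tau(G)\log3&\leq(4\gamma-1)n.\label{III}
\end{align}
For $n=1$, all three parameters vanish. In Phases II--VI, $G$ is minimally transitive on $\Omega$, we have $n=|\Omega|>1$, and the inequalities are assumed for smaller degrees.

We recall that a surjective homomorphism maps the Frattini subgroup into the Frattini subgroup. We also need the following.

\begin{claim}\label{Split}
Let $U=U_1\oplus U_2$ be a direct sum of $G$-modules with $U_1\neq0$. If $Y\leq U\rtimes G$, then $U_1\not\leq\Phi(Y)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Split}]
If $U_1\leq Y$, then $Y\cap(U_2\rtimes G)$ is a complement to $U_1$ in $Y$.
\end{proof}

\phase{Phase II: The block system $\BB$}

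Among the minimal normal subgroups of $G$, choose one, say $N$, whose orbits are as small as possible. Let $\BB$ be the set of $N$-orbits. It consists of $m$ blocks of size $k\geq2$, where $n=km$ and possibly $m=1$. Let $K$ be the kernel of the action of $G$ on $\BB$, let $\Gb$ be the group induced on $\BB$, and fix $B\in\BB$. The next claim is standard (compare \cite{DallaVoltaSiemons}).

\begin{claim}\label{Quotient}
The group $\Gb$ is minimally transitive, and $K/N\leq\Phi(G/N)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Quotient}]
A subgroup of $G$ that contains $N$ and is transitive on $\BB$ is transitive on $\Omega$, and so equals $G$. Both assertions follow.
\end{proof}

In particular, \eqref{I}--\eqref{III} hold for $\Gb$, with $m$ in place of $n$.

\phase{Phase III: The module $W$}

Let $W\leq\FF_2^\Omega$ be the $G$-module of vectors that have even weight on every block of $\BB$. It has dimension $(k-1)m$. If $k$ is odd, let $e$ be the least dimension of a simple quotient of $W$. If $k$ is even, let $e=0$.

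\begin{claim}\label{Transfer}
We have $\sigma(G)\leq\sigma(\Gb)+(k-1)m-e$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Transfer}]
Let $Y\leq\FF_2^\Omega\rtimes G$ project onto $G$, and let $V=\Phi(Y)\cap\FF_2^\Omega$. This is a $G$-submodule. Summing the coordinates over each block gives a homomorphism $\FF_2^\Omega\rtimes G\to\FF_2^\BB\rtimes\Gb$ whose kernel meets $\FF_2^\Omega$ in $W$. The image $\overline{Y}$ of $Y$ projects onto $\Gb$, and the image of $V$ lies in $\Phi(\overline{Y})\cap\FF_2^\BB$. Hence
\[\dim V\leq\sigma(\Gb)+\dim(V\cap W).\]
This suffices if $k$ is even. If $k$ is odd, then the vectors that are constant on each block form a complement to $W$. By Claim~\ref{Split}, $V\cap W$ is a proper submodule of $W$, so it has codimension at least $e$ in $W$.
\end{proof}

Combining Claim~\ref{Transfer} with \eqref{II} for $\Gb$, we obtain
\begin{equation}\label{Step}
\rho(G)+\sigma(G)\leq(\gamma+k)m+\log|K|-e.
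\end{equation}

\begin{claim}\label{Criteria}
The following hold.
\begin{enumerate}
\item If $\log|K|\leq\lambda(k-1)m$, then $G$ satisfies \eqref{I}.
\item If $\log|K|-e\leq\gamma(k-1)m$, then $G$ satisfies \eqref{II}.
\item If $\log|K|-e\leq\theta(k)m$, then $G$ satisfies \eqref{II} and \eqref{III}.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{Criteria}]
Part (1) follows from \eqref{I} for $\Gb$, and (2) follows from \eqref{Step}. In (3), inequality \eqref{Step} gives $\rho(G)+\sigma(G)\leq(1+\eta)n$. It remains to note that $\eta<\gamma$, that $\tau(G)\leq n$ and that $1+\eta+\log3=4\gamma-1$.
\end{proof}

\phase{Phase IV: The abelian case}

In this phase, $N$ is an elementary abelian $p$-group. Then $N^B$ is regular and is its own centraliser in the symmetric group on $B$. Write $k=p^f$ and let $Q\coloneqq\mathbf{C}_K(N)$. This is the set of elements of $K$ that agree on each block with some element of $N$. In particular, $Q$ is an elementary abelian normal $p$-subgroup of $G$.

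By Claim~\ref{Quotient}, $K/N$ is nilpotent, so $K$ has a normal Sylow $p$-subgroup. This subgroup centralises $N$, as $N$ is minimal normal in $G$, and therefore equals $Q$. Hence
\begin{equation}\label{KQ}
K/Q\text{ is a nilpotent $p'$-group, and }K/Q\leq\Phi(G/Q).
\end{equation}
Let $h\coloneqq|K^B:N^B|$, so that $|K|\leq(kh)^m$. By \eqref{KQ}, $h$ is the order of a nilpotent $p'$-subgroup of $\GL_f(p)$. In particular, $h$ divides $\prod_{i=1}^f(p^i-1)$, and
\begin{equation}\label{kh}
\log(kh)\leq\tfrac12(f+3)\log k.
\end{equation}
For $k=3$, $4$ and $5$, the number $kh$ is at most $6$, $12$ and $20$, respectively. Moreover,
\begin{equation}\label{khsmall}
\log(kh)\leq k-1\quad\text{if }k\notin\{3,4,5\}.
\end{equation}
For $k\geq16$, this follows from \eqref{kh} and $f\leq\log k$. For smaller $k$, use $h\leq k-1$ if $k$ is prime, $h\leq7$ if $k=8$, and $h\leq16$ if $k=9$.

\begin{claim}\label{Characters}
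If $k\in\{3,5,9\}$, then $\log|K|-e\leq\theta(k)m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Characters}]
Let $S$ be a simple quotient of $W$ of dimension $e$. Over the algebraic closure of $\FF_2$, the restriction of $S$ to $Q$ is a sum of linear characters. Let $\XX$ be the set of characters that occur. Then $|\XX|\leq e$, and $\XX$ is $G$-invariant and closed under squaring. By the definition of $W$, each $\chi\in\XX$ is inflated from a nontrivial character of $Q^{C}=N^{C}$ for some $C\in\BB$. We then say that $\chi$ \emph{belongs} to $C$.

Let $Z_0=Q$ if $k$ is prime, and let $Z_0=N$ if $k=9$. The common kernel of the members of $\XX$ meets $Z_0$ trivially. If $k$ is prime, this is because every block $C$ has a member of $\XX$ belonging to it, and that member is faithful on $Q^C$. If $k=9$, it is because the common kernel is normal in $G$ and does not contain $N$.

As long as $Z_{i-1}\neq1$, choose $\chi_i\in\XX$ that is nontrivial on $Z_{i-1}$, choose a block $B_i$ to which it belongs, and let $Z_i$ be the pointwise stabiliser of $B_i$ in $Z_{i-1}$. The blocks $B_i$ are distinct, so we reach $Z_j=1$ for some $j\leq m$. Let $\XX_i$ be the set of members of $\XX$ that are nontrivial on $Z_{i-1}$ and trivial on $Z_i$. These sets are pairwise disjoint, $K$-invariant and closed under squaring, and $\chi_i\in\XX_i$.

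The group $Z_0$, and hence also $N$, is faithful on $B_1\cup\cdots\cup B_j$. An element of $K$ that induces an element of $N^{B_i}$ on each $B_i$ therefore centralises $N$. This shows that $|K:Q|\leq h^j$.

If $k\in\{3,5\}$, then $|Q|\leq k^j$. Also $|\XX_i|\geq k-1$, as $2$ is a primitive root modulo $k$. Thus
\[\log|K|-e\leq\bigl(\log(k(k-1))-(k-1)\bigr)j\leq0.59\,m<\theta(k)m.\]
If $k=9$, then $|\XX_i|\geq2$. If moreover $h=16$, then $K$ induces on $N^{B_i}$ a Sylow $2$-subgroup of $\GL_2(3)$. This is transitive on the eight nontrivial characters, so $|\XX_i|\geq8$. In either case $\log h-|\XX_i|\leq1$, and
\[\log|K|-e\leq m\log9+j\leq4.17\,m<\theta(9)m.\qedhere\]
\end{proof}

\begin{claim}\label{Abelian}
If $N$ is abelian, then $G$ satisfies \eqref{I}--\eqref{III}.
\end{claim}

\begin{proof}[Proof of Claim \ref{Abelian}]
We begin with \eqref{I}. If $k\neq3$, then Claim~\ref{Criteria}(1) applies, by \eqref{khsmall} and because $\log12<3\lambda$ and $\log20<4\lambda$. If $k=3$, embed $G$ in $\Sy_3\wr\Gb$ and let $Y$ be its image in $\Cy_2\wr\Gb$. Then $Y\cong G/Q$, and $Y\cap\FF_2^\BB$ corresponds to $K/Q$. By \eqref{KQ}, we have $\log|K:Q|\leq\sigma(\Gb)$. Using \eqref{II} for $\Gb$, we get
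\[\rho(G)\leq m\log3+\sigma(\Gb)+\rho(\Gb)\leq(\log3+1+\gamma)m=\lambda n.\]

Next we prove \eqref{II}. If $k\neq4$, it follows from Claim~\ref{Criteria}, together with \eqref{khsmall} or Claim~\ref{Characters}. If $k=4$, embed $G$ in $\Sy_4\wr\Gb$ and let $Y$ be its image in $\Sy_3\wr\Gb$. Again $Y\cong G/Q$, and $Y\cap\Sy_3^\BB$ corresponds to $K/Q$. By \eqref{KQ}, this subgroup has odd order and lies in $\Phi(Y)$. Hence $\log|K|\leq2m+\tau(\Gb)\log3$. By Claim~\ref{Transfer} and \eqref{III} for $\Gb$,
\[\rho(G)+\sigma(G)\leq\rho(\Gb)+\sigma(\Gb)+\tau(\Gb)\log3+5m\leq(4\gamma+4)m=(1+\gamma)n.\]

It remains to prove \eqref{III}. If $p=3$, then Claim~\ref{Criteria}(3) applies, by Claim~\ref{Characters} for $f\leq2$ and by \eqref{kh} for $f\geq3$. Suppose that $p\neq3$. Let $Y$ and $U$ be as in the definition of $\tau(G)$, and let $V=Y\cap\Sy_3^\Omega$. Since $V\leq\Phi(Y)$, the preimage of $N$ in $Y$ is nilpotent, by a theorem of Gasch\"utz \cite[III.3.5]{Huppert}. Thus $N$ fixes every vector of $V$. An $N$-fixed vector of $U$ is determined by one coordinate from each block, so $\tau(G)\leq m\leq n/2$. Now \eqref{III} follows from \eqref{II}, as $1+\gamma+\frac12\log3<4\gamma-1$.
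\end{proof}

\phase{Phase V: The kernel $K$ in the nonabelian case}

From now on, $N=T_1\times\cdots\times T_\ell$, where each $T_i$ is isomorphic to a nonabelian simple group $T$. We need the following information on primitive groups.

\begin{lem}\label{Primitive}
Let $L$ be a primitive group of degree $r$ that has nonabelian socle and does not contain $\Al_r$.
\begin{enumerate}
\item If $r$ is not a prime power and $\log|L|>\theta(r)$, then $L$ is almost simple, and its degree and socle are among the following.
\[\begin{array}{r|l@{\qquad}r|l}
6&\PSL_2(5) & 20&\PSL_2(19)\\
10&\Al_5,\ \Al_6 & 21&\Al_7,\ \PSL_3(4)\\
12&\PSL_2(11),\ \Ma_{11},\ \Ma_{12} & 22&\Ma_{22}\\
14&\PSL_2(13) & 24&\Ma_{24}\\
15&\Al_6,\ \Al_7,\ \Al_8 & 28&\Sp_6(2)\\
18&\PSL_2(17) & &
\end{array}\]
\item If $\log|L|>\theta(2r)$, then $L$ is $\PGL_2(5)$, $\PGaL_2(8)$, $\Ma_{11}$ or $\Ma_{12}$, of degree $6$, $9$, $11$ or $12$, respectively.
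\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollary 1.1]{Maroti}, a primitive group of degree $r$ that does not contain $\Al_r$ has order less than $50r^{\sqrt r}$. This is less than $2^{\theta(r)}$ when $r\geq200$. For $r<200$, both parts can be read off from the list of primitive groups; see \cite[Appendix B]{DixonMortimer} and \cite{RoneyDougal}.
\end{proof}

\begin{claim}\label{Frattini}
The number $k$ is not a prime power. Moreover, suppose that $N^B$ is simple, and identify it with $T$. If $1<J<T$ and the $T$-conjugacy class of $J$ is $\Aut(T)$-invariant, then the normaliser of $J$ in $G_B^B$ is intransitive on $B$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Frattini}]
Suppose that $1<X<N$ and that the $N$-conjugacy class of $X$ is $G$-invariant. Then $H=\mathbf{N}_G(X)$ is a proper subgroup with $G=HN$. It is transitive on $\BB$, so $H_B$ is intransitive on $B$.

If $k$ were a power of a prime $p$, then a Sylow $p$-subgroup $X$ of $N$ would be transitive on $B$, which is a contradiction. For the second assertion, take $X=J_1\times\cdots\times J_\ell$, where $J_i$ is the image of $J$ under an isomorphism $T\to T_i$, chosen so that $X^B=J$. Then $H_B^B$ normalises $J$, contains $\mathbf{N}_T(J)$ and supplements $T$ in $G_B^B$. It is therefore the full normaliser of $J$ in $G_B^B$.
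\end{proof}

\begin{table}[ht]
\caption{The exceptional kernels. The sixth column is rounded up and the seventh is rounded down.}\label{Table}
\begin{tabular}{c|c|c|c|c|c|c}
$k$ & $T$ & $b$ & $p$ & $d$ & $\log b-d\log p$ & $\theta(k)$\\ \hline
10 & $\Al_5,\ \Al_6$ & 720 & 3 & 3 & 4.74 & 5.28\\
14 & $\PSL_2(13)$ & 2184 & 3 & 3 & 6.34 & 7.81\\
15 & $\Al_6,\ \Al_7$ & 2520 & 2 & 3 & 8.30 & 8.44\\
20 & $\PSL_2(19)$ & 6840 & 3 & 3 & 7.99 & 11.61\\
21 & $\Al_7$ & 5040 & 2 & 3 & 9.30 & 12.25\\
21 & $\PSL_3(4)$ & 120960 & 2 & 5 & 11.89 & 12.25\\
22 & $\Ma_{11},\ \Ma_{22}$ & 887040 & 3 & 5 & 11.84 & 12.88\\
28 & $\Sp_6(2)$ & 1451520 & 3 & 3 & 15.72 & 16.68
\end{tabular}
\end{table}

\begin{claim}\label{Kernel}
One of the following holds:
\begin{enumerate}
\item $\log|K|\leq\theta(k)m$;
\item $G=\PSL_2(17)$ and $n=18$;
\item $N^B\cong T$, $\ell\leq m$ and $|K|\leq b^\ell$, where $k$, $T$ and $b$ are as in a row of Table~\ref{Table}.
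\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{Kernel}]
Assume that (1) fails. Choose a block system $\CC$ for $G$, with blocks of size $t<k$, such that $\CC$ refines $\BB$ and $G_B$ acts primitively on the $r=k/t$ members of $\CC$ inside $B$. (We allow $t=1$.) Let $L$ be the resulting primitive group of degree $r$. The image of $N$ is a transitive normal subgroup of $L$, so $L$ has nonabelian socle. The kernel of $G$ on $\CC$ has orbits of size less than $k$, and is trivial by the choice of $N$. Hence $|K|\leq|L|^m$, and
\begin{equation}\label{Large}
\log|L|>\theta(rt).
\end{equation}
By Lemma~\ref{Primitive} and the first part of Claim~\ref{Frattini}, $L$ is almost simple. Its socle is the image of $N$.

Thus, for each block of $\BB$, exactly one $T_i$ acts nontrivially on the members of $\CC$ inside it. As $G$ is transitive on the $T_i$, it follows that $\ell$ divides $m$. Choose one such block for each $T_i$. An element of $K$ that fixes all members of $\CC$ in these $\ell$ blocks centralises $N$. Since $L$ is almost simple, this element fixes every member of $\CC$, and so is trivial. Therefore
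\begin{equation}\label{Kl}
|K|\leq|L|^\ell.
\end{equation}

\medskip\noindent\textbf{Case 1.} $t\geq2$.

The stabiliser in $N$ of a member of $\CC$ is transitive on that member. It is isomorphic to $T_\alpha\times T^{\ell-1}$, where $T_\alpha$ is a point stabiliser in the socle of $L$. Suppose that $L\geq\Al_r$. Then $t\geq3$ if $r=5$, and $t\geq r-1$ if $r\geq6$. This contradicts \eqref{Large}, because $\log120<\theta(15)$, and $\log r!\leq r(r-1)/2<\theta(r(r-1))$ for $r\geq6$.

So $L$ is one of the four groups in Lemma~\ref{Primitive}(2). Each has order less than $2^{\theta(3r)}$, so $t=2$. It follows that $N^B\cong T$, and that $T_\alpha$ has a subgroup of index $2$. This rules out $\PGaL_2(8)$ and $\Ma_{12}$. If $T=\PSL_2(5)$ and $k=12$, then the normaliser $\Al_4$ of a Sylow $2$-subgroup of $T$ is transitive on $B$, contrary to Claim~\ref{Frattini}. We are left with $T=\Ma_{11}$ and $k=22$, and (3) holds by \eqref{Kl}.

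\medskip\noindent\textbf{Case 2.} $t=1$.

Here $L=G_B^B$, and either $T=\Al_k$ or $L$ is as in Lemma~\ref{Primitive}(1). The following choices of $J$ contradict Claim~\ref{Frattini}; see \cite{Atlas} for the subgroups involved.
\begin{itemize}
\item If $T=\Al_k$, write $k=uv$ with $u,v>1$ and take $J=(\Sy_u\wr\Sy_v)\cap\Al_k$. When $k=6$, take a Sylow $3$-subgroup instead.
\item If $T=\PSL_2(q)$, $k=q+1$ and $q\in\{5,11\}$, take a Sylow $2$-subgroup. Its normaliser $\Al_4$ in $T$ is transitive.
\item If $T=\Ma_{11}$ or $\Ma_{24}$, then $T$ has no outer automorphisms. Take a transitive subgroup $\Ma_{10}$ or $\PSL_2(23)$, respectively.
\item If $T=\Ma_{12}$, take a maximal subgroup $\PSL_2(11)$. These form a single conjugacy class and are transitive.
\item If $L=\Al_8$ with $k=15$, or $L=\PGaL_2(9)$ with $k=10$, take a Sylow $5$-subgroup of $T$. If $L=\PGL_2(17)$, take a Sylow $3$-subgroup. In each case $J$ lies in a regular cyclic subgroup of $L$.
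\end{itemize}
Suppose that $L=\PSL_2(17)$. As (1) fails, \eqref{Kl} rules out $\ell\leq m/2$. So $\ell=m$ and $G=T\wr\Gb$. This group contains the transitive subgroup $T\times\Gb$, with $T$ embedded diagonally. Hence $m=1$, and (2) holds. In all remaining cases, $k$ and $T$ appear in Table~\ref{Table} and $|L|\leq b$, so (3) holds by \eqref{Kl}.
\end{proof}

\phase{Phase VI: The inequalities in the nonabelian case}

In each row of Table~\ref{Table}, the prime $p$ does not divide $k$, and every $\FF_pT$-module with nontrivial action has dimension at least $d$. For $d=3$, this holds because $\GL_2(p)$ is soluble. For $d=5$, note that $\PSL_3(4)$ and $\GL_4(2)$ are nonisomorphic groups of the same order, and that $11$ does not divide $|\GL_4(3)|$.

\begin{claim}\label{Loss}
Suppose that Claim~\ref{Kernel}(3) holds. If $p=2$, then $e\geq d\ell$. If $p=3$, then $\tau(G)\leq n-d\ell$.
\end{claim}

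\begin{proof}[Proof of Claim \ref{Loss}]
If $p=2$, let $U$ be the permutation module $\FF_2^\Omega$. If $p=3$, let $Y$ and $U$ be as in the definition of $\tau(G)$. For $C\in\BB$, let $U_C$ be the $N$-module of vectors supported on $C$. Exactly one factor $T_i$ acts nontrivially on $C$. The other factors act on $U_C$ by diagonal matrices, and hence trivially, as they are perfect.

The $T_i$-module $U_C$ is induced from a one-dimensional module for a point stabiliser. If that module is nontrivial, then $U_C$ has no trivial submodule or quotient, by Frobenius reciprocity. If it is trivial, then, since $p\nmid k$, the module $U_C$ is the direct sum of a trivial module and a module with no trivial submodule or quotient. It follows that
\[U=[U,N]\oplus\mathbf{C}_U(N)\]
as $G$-modules, and that $[U,N]=\bigoplus_{C\in\BB}[U_C,N]$ is nonzero and has no trivial quotient as an $N$-module.

Let $S$ be a simple quotient of the $G$-module $[U,N]$. By Clifford's theorem, $S$ is semisimple as an $N$-module. Each of its simple summands is a quotient of some $[U_C,N]$, so exactly one $T_i$ acts nontrivially on that summand. As $G$ is transitive on the $T_i$, each of them arises in this way. Thus $\dim S\geq d\ell$.

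If $p=2$, then $[U,N]=W$ and we are done. If $p=3$, then Claim~\ref{Split} shows that $Y\cap\Sy_3^\Omega$ meets $[U,N]$ in a proper submodule. It therefore has codimension at least $d\ell$ in $U$.
\end{proof}

\begin{claim}\label{Nonabelian}
If $N$ is nonabelian, then $G$ satisfies \eqref{I}--\eqref{III}.
\end{claim}

\begin{proof}[Proof of Claim \ref{Nonabelian}]
We go through the cases of Claim~\ref{Kernel}. In case (1), Claim~\ref{Criteria} applies. In case (2), we have $\rho(G)=\log2448<18\eta$, and the inequalities follow from $\sigma(G)\leq n$ and $\tau(G)\leq n$.

Consider case (3). In the first row of Table~\ref{Table} we have $\log b=\gamma(k-1)$, and in the other rows $\log b\leq k-1$. Hence $\log|K|\leq\gamma(k-1)m$, and Claim~\ref{Criteria} gives \eqref{I} and \eqref{II}. By the last two columns of the table,
\[\log|K|-d\ell\log p\leq\theta(k)m.\]
If $p=2$, then \eqref{III} follows from Claims~\ref{Loss} and~\ref{Criteria}(3). If $p=3$, then \eqref{Step} and Claim~\ref{Loss} give
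\begin{align*}
\rho(G)+\sigma(G)+\tau(G)\log3&\leq(\gamma+k)m+\log|K|+(n-d\ell)\log3\\
&\leq(\gamma+k+\theta(k))m+n\log3=(4\gamma-1)n.\qedhere
\end{align*}
\end{proof}

\phase{Phase VII: Conclusion}

Claims~\ref{Abelian} and~\ref{Nonabelian} complete the induction. By \eqref{I}, every minimally transitive group of degree $n$ has order at most $c^n$, and so $\MT(n)\leq c^n$.

Let $0<\varepsilon<1$, and choose $j_0$ such that $(j+3)/(3\cdot10^j)<\varepsilon$ for all $j\geq j_0$. Since $\log10$ is irrational, there is $j_1$ such that the numbers $j\log10$ with $j_0\leq j\leq j_1$ meet every interval of length $\varepsilon$ modulo $1$. For every sufficiently large $n$, we can therefore find $j$ in this range and $s\geq2j_1+2$ with
\[2^{-\varepsilon}n\leq3\cdot10^j\cdot2^s\leq n.\]
By Lemma~\ref{Examples}, we have $\log\MT(n)\geq(\lambda-\varepsilon)2^{-\varepsilon}n$. As $\varepsilon$ was arbitrary, $\MT(n)^{1/n}$ tends to $c$. This proves Theorem~\ref{Main}. \qed

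\end{document}
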